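\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}

\begin{document}

\title{Diagonal monomialization and simultaneous resolution along a valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that $K^*/K$ is a finite extension of algebraic function fields over a field $k$, and that $\nu$ is a valuation of $K^*$ which is trivial on $k$. An \emph{algebraic local ring} of $K$ is a local ring, essentially of finite type over $k$, with quotient field $K$. If $R$ is such a ring, is regular, and is dominated by $\nu$, then a \emph{monoidal transform of $R$ along $\nu$} is the local ring at the center of $\nu$ on the blowup of a regular prime of $R$.

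In characteristic zero, Cutkosky's local monomialization theorem \cite{C1} brings any extension $R\subset S$ of such rings, by monoidal transforms along $\nu$, to the form
$$
x_i=\delta_i\,y_1^{a_{i1}}\cdots y_n^{a_{in}},\qquad 1\le i\le n,
$$
with units $\delta_i$ and $\det(a_{ij})\ne0$. The theorem gives no control of the matrix, and a map of this form may still contract divisors. The simplest form one could ask for is the following.

\begin{Definition}
An extension $R\subset S$ of regular local rings is \emph{diagonal} if there are regular parameters $(x_1,\dots,x_n)$ in $R$ and $(y_1,\dots,y_n)$ in $S$, units $\delta_i\in S$ and positive integers $d_i$ such that
$$
x_i=\delta_i\,y_i^{d_i},\qquad 1\le i\le n.
$$
\end{Definition}

A diagonal extension of algebraic local rings of $K$ and $K^*$ is flat. By Zariski's Main Theorem, $S$ is a localization of the integral closure of $R$ in $K^*$. Thus $R\subset S$ is a simultaneous resolution in the sense of Abhyankar \cite{Ab}. If $K=K^*$, then $R=S$.

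\medskip
\noindent\textbf{Question.} \emph{Can $R\subset S$ be made diagonal by monoidal transforms along $\nu$?}
\medskip

For $K=K^*$ this is Abhyankar's local factorization conjecture, proven by Karu \cite{K} on the basis of \cite{C1}. For $K\ne K^*$ the answer can be no. Abhyankar \cite{Ab} found real valuations of rational rank 2 along which there is no simultaneous resolution at all. We show that the obstruction disappears when the rational rank is larger.

\begin{Theorem}\label{A}
Suppose that $k$ has characteristic zero and that $\nu$ is a real valuation of rational rank $r\ge4$. Let $R$ and $S$ be algebraic regular local rings of $K$ and $K^*$ such that $\nu$ dominates $S$ and $S$ dominates $R$. Then there are sequences of monoidal transforms $R\to R'$ and $S\to S'$ along $\nu$ such that $S'$ dominates $R'$ and $R'\subset S'$ is diagonal.
\end{Theorem}

There is no restriction on the dimension, on the extension $K^*/K$, or on the residue field of $\nu$. If the new rings are only required to dominate the old ones, then Abhyankar's case is the only exception.

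\begin{Theorem}\label{B}
Let the assumptions be as in Theorem \ref{A}, except that the rational rank is any positive integer $r\neq2$. Then there is a diagonal extension $R'\subset S'$ of algebraic regular local rings of $K$ and $K^*$ such that $\nu$ dominates $S'$, $S'$ dominates $S$, and $R'$ dominates $R$.
\end{Theorem}

For Abhyankar valuations we also obtain simultaneous resolution in positive characteristic (Corollary \ref{charp}).

Theorem \ref{A} comes from a statement about real numbers, whose proof takes up most of the paper. Given a list of positive numbers which are linearly independent over $\Q$, we allow ourselves to subtract any entry from a larger entry.

\begin{Theorem}\label{C}
Suppose that $(x_1,\dots,x_r)$ and $(y_1,\dots,y_r)$ are bases of the same $\Q$-subspace of $\R$, consisting of positive numbers, and that $r\ge4$. Then finitely many subtractions in each list, followed by a reordering, make every ratio $x_i/y_i$ rational.
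\end{Theorem}

When the two lists generate the same group, this is Karu's theorem. We do not use that theorem in the proof.

These results are local. They do not address the global monomialization question of \cite{C3}, or global strong factorization. We have not been able to decide whether Theorem \ref{A} holds for $r=3$, and we do not treat valuations of rank greater than 1.

\section{Local monomialization and simultaneous resolution}

Cutkosky \cite{C2} proved, in characteristic zero and along any valuation, that there is a regular local ring of $K^*$ lying over a normal local ring of $K$. The lower ring has toric singularities. Theorems \ref{A} and \ref{B} remove these singularities. Our starting point is a refined form of local monomialization.

\begin{Definition}
Suppose that $\nu$ has rational rank $r$ and dominates $S$. An extension $R\subset S$ of algebraic regular local rings of $K$ and $K^*$ is \emph{strongly monomial} if there are regular parameters $(x_1,\dots,x_n)$ in $R$ and $(y_1,\dots,y_n)$ in $S$ such that $\nu(y_1),\dots,\nu(y_r)$ are rationally independent and
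\begin{equation}\label{sm}
x_i=\delta_i\,y_1^{a_{i1}}\cdots y_r^{a_{ir}}\quad(i\le r),\qquad x_i=y_i\quad(i>r),
\end{equation}
where the $\delta_i$ are units of $S$ and $\det(a_{ij})\neq0$.
\end{Definition}

\begin{Theorem}[\cite{C1}; the rank 1 case of Theorem 4.8 of \cite{CP}]\label{mono}
Suppose that $k$ has characteristic zero, that $\nu$ is a real valuation, and that $R\subset S$ are algebraic regular local rings of $K$ and $K^*$, both dominated by $\nu$. Then there are sequences of monoidal transforms $R\to R_0$ and $S\to S_0$ along $\nu$ such that $R_0\subset S_0$ is strongly monomial.
\end{Theorem}

If $r=1$, the form (\ref{sm}) is already diagonal. The next example shows the kind of obstruction which Abhyankar found for $r=2$.

\begin{Example}
Let $\phi=(1+\sqrt5)/2$, $y=(\phi,1)$ and $x=(\sqrt5\,\phi,\sqrt5)$. Subtractions in $y$ produce only powers of $\phi$, and subtractions in $x$ produce only these powers times $\sqrt5$. The number $\sqrt5\,\phi^m$ has norm $\pm5$, so it is never rational. Thus Theorem \ref{C} fails for $r=2$.
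\end{Example}

\section{An overview of the proof}

In the birational case one argues by induction on $r$, starting from $r=2$. Here the case $r=2$ is false, and we use a compactness argument instead. We fix the matrix relating $x$ to $y$ and let the values of the variables vary.

\medskip
\textbf{Step 1.} The values for which the conclusion holds form a dense open set (Lemma \ref{open}).

\medskip
\textbf{Step 2.} Suppose that some $x_i$ and some $y_j$ are proportional and are much smaller than all the other variables. Subtracting them gives so much freedom that we can reach the open set of Step 1 (Proposition \ref{wall}). The delicate case occurs when the values are very close to a rational point.

\medskip
\textbf{Step 3.} We arrange that two of the $x_i$ lie in the span of three of the $y_j$, and we run the Euclidean algorithm on their plane. Since $r\ge4$, some $y_j$ is left over, and its value can be adjusted freely while the matrix stays bounded. We use it to create a rational relation in the limit, so that Step 2 applies (Proposition \ref{main}).

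\section{Notations}

Let $W$ be a $\Q$-vector space of dimension $r$. We reorder bases of $W$ freely. The lattice generated by a basis $b$ is denoted by $\Lambda_b$.

A \emph{move} replaces one element $b_i$ of a basis by $b_i-b_j$, where $j\ne i$. A \emph{descendant} of $b$ is a basis obtained from $b$ by finitely many moves.

A \emph{weight} is a $\Q$-linear map $\nu:W\to\R$. It is \emph{generic} if it is injective. The weights form a real vector space of dimension $r$, in which the generic weights are dense. A basis is \emph{$\nu$-positive} if $\nu$ is positive on each of its elements. The elements of $b$ are nonnegative integral combinations of the elements of any descendant. So if a descendant is $\nu$-positive, then so are all the intermediate bases.

When a generic weight is fixed, we identify $W$ with its image in $\R$. Then \emph{the move on $b_i$ and $b_j$} subtracts the smaller from the larger.

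Two bases $x,y$ are \emph{proportional} if, after reordering, each $x_i$ is a positive rational multiple of $y_i$. A weight $\nu$ is \emph{admissible} for $(x,y)$ if $x$ and $y$ are $\nu$-positive.

\begin{Definition}
The triple $(x,y,\nu)$ is \emph{solvable} if $x$ and $y$ have $\nu$-positive descendants which are proportional.
\end{Definition}

We will use the following facts without comment.
\begin{enumerate}
\item For fixed $x,y$, the weights for which $(x,y,\nu)$ is solvable form an open cone (not necessarily convex).
\item If $x',y'$ are descendants of $x,y$ and $(x',y',\nu)$ is solvable, then so is $(x,y,\nu)$.
\item If $g$ is an automorphism of $W$, then $(gx,gy,\nu)$ is solvable if and only if $(x,y,\nu\circ g)$ is.
\end{enumerate}
Multiplying all of $x$ by a positive rational number does not affect solvability. So we may assume that
\begin{equation}\label{N}
N\Lambda_y\subset\Lambda_x\subset\Lambda_y
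\end{equation}
for a positive integer $N$. An automorphism of $\Lambda_y$ which is congruent to the identity modulo $N$ then restricts to an automorphism of $\Lambda_x$.

\section{Moves on a single basis}

The first lemma goes back to Zariski's use of Perron transforms \cite{Z}.

\begin{Lemma}\label{perron}
Suppose that $\nu$ is generic and $b$ is $\nu$-positive. Any finite set of positive elements of $W$ has nonnegative coefficients in some $\nu$-positive descendant of $b$.
\end{Lemma}

\begin{proof}
Nonnegative coefficients stay nonnegative under moves. So it suffices to treat one element $\sum n_ib_i$, with $n_i\in\Z$. If both signs occur, make the move on $b_i$ and $b_j$, where $n_i$ is the largest coefficient and $n_j$ is the smallest. One of $n_i,n_j$ is replaced by $n_i+n_j$, which lies strictly between them. Either the difference of the extreme coefficients drops, or it is unchanged and the number of extreme coefficients drops. So eventually only one sign occurs.
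\end{proof}

\begin{Lemma}\label{limit}
Suppose that $\nu_n$ are generic weights converging to a weight $\nu_0$, and that $b$ is $\nu_n$-positive for all $n$. After passing to a subsequence, $b$ has a descendant which is $\nu_n$-positive for all $n$ and contains a basis of $\ker\nu_0$.
\end{Lemma}

\begin{proof}
Suppose that the $b_i$ with $\nu_0(b_i)=0$ do not span $\ker\nu_0$. Then $\ker\nu_0$ contains a nonzero integral combination of the other $b_i$. Apply the procedure of Lemma \ref{perron} to it. At each step, pass to a subsequence on which all $\nu_n$ prescribe the same move. While $\nu_0$ is positive on all of these other elements, the combination has coefficients of both signs. As the procedure is finite, one of these elements eventually enters $\ker\nu_0$. Now repeat.
\end{proof}

We recall some standard facts in dimension 2. A matrix in $\mathrm{SL}_2(\Z)$ with nonnegative entries is a product of the two nonnegative elementary matrices. Hence:
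\begin{equation}\label{two}
\parbox{0.82\textwidth}{if $r=2$, $\Lambda_b=\Lambda_{b'}$ and the elements of $b$ have nonnegative coefficients in $b'$, then $b'$ is a descendant of $b$.}
\end{equation}
For $r=2$ and generic $\nu$, the positive descendants of a positive basis form a single infinite sequence, the \emph{Euclidean chain}. Along it both elements tend to 0, and each is subtracted from the other infinitely often. Both coefficients of any fixed positive element of $W$ tend to $\infty$.

\begin{Lemma}\label{prim}
Let $s_0$ be a primitive vector in a lattice of rank at least 2, and let $N\ge1$. Every nonempty open cone contains a primitive vector congruent to $s_0$ modulo $N$.
\end{Lemma}

\begin{proof}
Choose a lattice vector $v$ in the cone which is not proportional to $s_0$, and an integral linear form $f$ with $f(v)=0$ and $f(s_0)>0$. The vector $s_0+mNf(s_0)v$ is the image of $s_0$ under a transvection, so it is primitive. It lies in the cone for large $m$.
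\end{proof}

The idea of reducing the coordinates of one fixed vector is due to Christensen \cite{Ch} and Karu \cite{K}. It also underlies the proof of Oda's conjecture in dimension 3 by Tschinkel and Zhang \cite{TZ}. We need the following version.

\begin{Lemma}\label{reduce}
Suppose that $r\ge3$, $\nu$ is generic, $b$ is $\nu$-positive and $s:\Lambda_b\to\Z$ is a surjective homomorphism. Then $b$ has a $\nu$-positive descendant on which $s$ takes the values $(1,-1,0,\dots,0)$ or $(\pm1,0,\dots,0)$.
\end{Lemma}

\begin{proof}
Let $m=\max|s(b_i)|$. If $m=1$, a move on two elements with the same nonzero $s$-value produces an element with $s$-value 0, and the lemma follows.

Suppose that $m\ge2$. It suffices to lower the number of elements with $|s|=m$ without increasing $m$. Replacing $s$ by $-s$ if necessary, we may assume that $s(b_1)=m$ and $m\nmid s(b_2)$.

If $s(b_3)=m$, make the move on $b_1$ and $b_3$.

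If $s(b_3)=-m$, make the move on $b_2$ and whichever of $b_1,b_3$ has $s$-value of the same sign as $s(b_2)$. If this changes $b_1$ or $b_3$, we are done. Otherwise $b_2$ drops by at least $\min(b_1,b_3)$ and still has $0<|s(b_2)|<m$, and we repeat. This cannot go on forever.

Finally suppose that $|s(b_3)|<m$. Repeat the following step. If one of $b_2,b_3$ has positive $s$-value, make the move on it and $b_1$. Otherwise make the move on $b_2$ and $b_3$. We are done as soon as $b_1$ changes. Until then, $s(b_2)$ and $s(b_3)$ stay in the interval $(-m,m)$, and they are not both divisible by $m$.

Suppose that $b_1$ never changes. It can be subtracted only finitely often. So from some point on we are following the Euclidean chain of $(b_2,b_3)$, with $s(b_2),s(b_3)\le0$ throughout. The integer $s(b_2)+s(b_3)\le 0$ is then nondecreasing, hence eventually constant. Since each element is subtracted infinitely often, this forces $s(b_2)=s(b_3)=0$, a contradiction.
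\end{proof}

\section{Open sets of solvable weights}

\begin{Lemma}\label{open}
Every nonempty open cone $\Omega$ of admissible weights for $(x,y)$ contains a weight $\nu$ such that $(x,y,\nu)$ is solvable.
\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Assume that $\Lambda_x\subset\Lambda_y$, and let $N$ be the exponent of $\Lambda_y/\Lambda_x$. By the Smith normal form, there is a primitive $s\in\mathrm{Hom}(\Lambda_y,\Z)$ with $s(\Lambda_x)=N\Z$. For primitive $s$, this condition depends only on $s$ modulo $N$. So by Lemma \ref{prim} we may take $s\in\Omega$.

Apply Lemma \ref{limit} to $x$ and to $y$, for a sequence of generic admissible weights converging to $s$. After passing to descendants, $(x_2,\dots,x_r)$ and $(y_2,\dots,y_r)$ are bases of $\ker s$ which have an admissible weight, $s(y_1)=1$ and $s(x_1)=N$. By induction, further moves give $x_i=d_iy_i$ for $i\ge2$, with positive integers $d_i$.

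We have $x_1-Ny_1\in\Lambda_x\cap\ker s$, so $x_1-Ny_1=\sum_{i\ge2}k_ix_i$ with $k_i\in\Z$. For a large integer $l$, subtract $l\sum_{i\ge2}d_iy_i$ from $y_1$, and subtract $\sum_{i\ge2}(k_i+Nl)x_i$ from $x_1$. Now $x_1=Ny_1$, so the bases are proportional. Let $\rho$ be a weight which is positive on $y_2,\dots,y_r$. For small $\epsilon>0$, the weight $s+\epsilon\rho$ lies in $\Omega$ and is positive on the final bases.
\end{proof}

\begin{Lemma}\label{plane}
Suppose that $(x_1,x_2)$ and $(y_1,y_2)$ span the same plane $V$. Let $\Omega$ be a nonempty open cone of admissible weights. Then there are a nonempty open cone $\Theta\subset\Omega|_V$ of weights on $V$ and a constant $M$ with the following property. If $\nu|_V\in\Theta$ and
$$
\nu(x_i),\ \nu(y_i)>M\,\nu(y_1+y_2)\qquad\text{for all }i\ge3,
$$
then $(x,y,\nu)$ is solvable.
\end{Lemma}

\begin{proof}
Assume (\ref{N}). Apply Lemma \ref{perron} in $V$ for a generic weight of $\Omega$. After replacing $(x_1,x_2)$ by a descendant and shrinking $\Omega$, we may assume that $y_1,y_2$ have nonnegative coefficients in $(x_1,x_2)$. Then $\sigma=N(y_1+y_2)$ has positive coefficients in both $(x_1,x_2)$ and $(y_1,y_2)$. We normalize all weights to take the value 1 on $\sigma$.

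By Lemma \ref{open}, there are a generic $p\in\Omega$ and $\epsilon>0$ such that $(x,y,\mu)$ is solvable whenever $|\mu(y_i)-p(y_i)|<\epsilon$ for all $i$. As $p$ is generic, there is a finite set $F\subset N\Lambda_y\cap V$ such that every point of $\R/\Z$ is within $\epsilon/2$ of $p(F)$. Let $\Theta$ be a small conical neighborhood of $p|_V$.

Suppose that $\nu|_V\in\Theta$. For $i\ge3$ choose $\tau_i\in F$ and $m_i\in\Z$ with
$$
|\nu(y_i-m_i\sigma-\tau_i)-p(y_i)|<\epsilon.
$$
Let $g$ be the identity on $V$ and send $y_i$ to $y_i-m_i\sigma-\tau_i$ for $i\ge3$. Then $g$ preserves both lattices, and $(x,y,\nu\circ g)$ is solvable. Thus $(gx,gy,\nu)$ is solvable.

It remains to see that $gx$ and $gy$ are descendants of $x$ and $y$. Let $b$ be one of the $x_i$ or $y_i$ with $i\ge3$. Then $b-gb=m\sigma+\tau$, where $m\in\Z$ and $\tau$ lies in a finite subset of $V$ independent of $\nu$. The number $\nu(gb)$ is bounded independently of $\nu$. So $m$ is large when $M$ is large. Then $b-gb$ is a nonnegative integral combination of the first two elements of the basis in question.
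\end{proof}

\section{Weights near a rational hyperplane}

\begin{Proposition}\label{wall}
Suppose that $r\ge3$, and that $\nu_n$ are generic admissible weights for $(x,y)$ which converge to a weight $\nu_0$ with $\dim\ker\nu_0=1$. Then $(x,y,\nu_n)$ is solvable for some $n$.
\end{Proposition}

\begin{proof}
Assume (\ref{N}). We pass to subsequences freely. By Lemma \ref{limit}, we may assume that $x_1$ and $y_1$ each span $\ker\nu_0$. Put $c=y_1$. The weight $\nu_0$ is positive on the other elements of $x$ and $y$. Rescale $\nu_n$ so that $\nu_n(c)=1$. Then the $\nu_n$-values of these other elements tend to $\infty$.

\medskip
\textbf{Claim.} \emph{Fix a descendant $\overline b$ of the image of $(x_2,\dots,x_r)$ in $W/\Q c$. Suppose that $b^{(n)}$ is a $\nu_n$-positive basis of $\Lambda_x$ consisting of $x_1$ and a lift of $\overline b$, and that the $\nu_n$-values of its elements are bounded as $n\to\infty$. Then $b^{(n)}$ is a descendant of $x$ for large $n$. The same holds for $y$.}

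\medskip
To carry out a move $x_i\mapsto x_i-x_j$ modulo $c$, first subtract a multiple of $x_1$ from $x_j$, so that its value is within $\nu_n(x_1)$ of $\frac12\min(\nu_n(x_i),\nu_n(x_j))$. Then subtract $x_j$ from $x_i$. All values other than that of $x_1$ still tend to $\infty$. After finitely many such steps we have a lift of $\overline b$ whose values tend to $\infty$. Its elements exceed those of $b^{(n)}$ by positive integral multiples of $x_1$, which we subtract. This proves the claim.

\medskip
Apply Lemma \ref{open} in $W/\Q c$, where $\nu_0$ is admissible. We obtain descendants $x',y'$ of $x,y$, by moves not involving the index 1, such that
$$
x'_i\equiv d_iy'_i\pmod{\Q c},\qquad d_i>0,\quad i\ge2.
$$
They need not be $\nu_n$-positive. Every weight which is 1 on $c$ and large on $y_2',\dots,y_r'$ is admissible for $(x',y')$.

Consider the matrices, with rows and columns indexed by $2,\dots,r$, which act on two of the indices by the inverse of a nonnegative matrix in $\mathrm{SL}_2(\Z)$ congruent to the identity modulo $N$, and which fix the other indices. Let $\mathcal S$ be the semigroup they generate. Given $\gamma\in\mathcal S$ and integers $m_{n,i}\in N\Z$, define
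$$
g_n(c)=c,\qquad g_n(y_i')=\sum_{j\ge2}\gamma_{ij}y_j'-m_{n,i}\,c\quad(i\ge2).
$$
Then $g_n$ preserves $\Lambda_x$ and $\Lambda_y$. Modulo $c$, each generator of $\mathcal S$ acts on $x'$ by its conjugate under $\mathrm{diag}(d_i)$, which is again integral with nonnegative inverse. By (\ref{two}), the images of $g_nx'$ and $g_ny'$ in $W/\Q c$ are descendants of the images of $x$ and $y$, and they do not depend on $n$.

By the claim, it now suffices to choose $\gamma$ and the $m_{n,i}$ so that the weights $\nu_n'=\nu_n\circ g_n$ are bounded and $(x',y',\nu_n')$ is solvable for large $n$.

We may assume that the vector $w_n=(\nu_n(y_i'))_{i\ge2}$ converges modulo $N$ to a point $\phi\in(\R/N\Z)^{r-1}$.

\medskip
\textbf{Case 1.} Some coordinate of $\phi$, say $\phi_2$, is irrational. Then $\mathcal S\phi$ is dense in $(\R/N\Z)^{r-1}$. Indeed, by subtracting positive multiples of $N\phi_2$, we can bring $\phi_3,\dots,\phi_r$ close to any given values, with $\phi_3$ irrational. By subtracting a positive multiple of $N\phi_3$, we can then do the same for $\phi_2$.

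So we can make $\nu_n'$ converge to a point in any given nonempty open subset of the weights with value 1 on $c$. We conclude by Lemma \ref{open}, applied to $(x',y')$.

\medskip
\textbf{Case 2.} All coordinates of $\phi$ are rational. Choose a rational weight $s$, admissible for $(x',y')$, with $s(c)=1$ and $s(y_i')\equiv\phi_i$ modulo $N$. Write
$$
w_n\equiv(s(y_i'))_{i\ge2}+\eta_n\pmod N,\qquad\eta_n\to0.
$$
No coordinate of $\eta_n$ is zero, since $\nu_n$ is generic. We may assume that the direction of $(\eta_{n,2},\eta_{n,3})$ converges to that of a nonzero vector $\eta\in\R^2$.

Choose a positive multiple $N_1$ of $N$ such that $N_1s(y_i')\in N\Z$ for all $i$. We will use a $\gamma\in\mathcal S$ which acts only on the indices $2,3$ and is congruent to the identity modulo $N_1$. For such a $\gamma$ we can choose the $m_{n,i}$ so that
$$
\nu_n'(y_i')=s(y_i')+(\gamma\eta_n)_i.
$$
In particular $\nu_n'\to s$.

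Let $E=\left(\begin{smallmatrix}1&-N_1\\0&1\end{smallmatrix}\right)$. As $l\to\infty$, the direction of $E^l\eta$ tends to $\varepsilon(1,0)$ for some sign $\varepsilon$. Put
$$
Q=\{\varepsilon(a,-b)\mid a,b>0\}.
$$
We show that $\gamma\eta$ can be placed in any given nonempty open subcone of $Q$. By Lemma \ref{prim}, the subcone contains a vector $\varepsilon(a,-b)$ with $(a,b)$ primitive and congruent to $(1,0)$ modulo $N_1$. Choose integers $a',b'$ with $ab'-a'b=1$. After adding a suitable large multiple of $(a,b)$ to $(a',b')$, we have $a',b'>0$ and $(a',b')\equiv(0,1)$ modulo $N_1$. Then
$$
\gamma=\begin{pmatrix}a&-a'\\-b&b'\end{pmatrix}E^l
$$
has the required properties for large $l$.

The triples $(x_1',x_2',x_3')$ and $(y_1',y_2',y_3')$ span the same subspace $U$. The plane $V=U\cap\ker s$ has the basis $y_i'-s(y_i')c$, $i=2,3$. We use this basis to identify the weights on $V$ with $\R^2$. Then $\nu_n'|_V=\gamma(\eta_{n,2},\eta_{n,3})$.

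Choose any sequence of generic weights converging to $s$ whose restrictions to $V$ lie in $Q$. Apply Lemma \ref{limit} in $U$ to this sequence and to both triples. We obtain descendants $x'',y''$ of $x',y'$, each of which contains a basis of $V$, and whose other elements have positive $s$-value. The admissible weights for $(x'',y'')$ whose restriction to $V$ lies in $Q$ form a nonempty open cone $\Omega$. Let $\Theta\subset Q$ be the cone given by Lemma \ref{plane} for $(x'',y'')$ and $\Omega$.

Now choose $\gamma$ with $\gamma\eta\in\Theta$. For large $n$ we have $\nu_n'|_V\in\Theta$. Moreover $\nu_n'|_V\to0$, while the values of the other elements of $x''$ and $y''$ have positive limits. By Lemma \ref{plane}, $(x'',y'',\nu_n')$ is solvable for large $n$. Hence so is $(x',y',\nu_n')$.
\end{proof}

\section{Proof of Theorem \ref{C}}

\begin{Proposition}\label{main}
Suppose that $\nu$ is generic and admissible for $(x,y)$. Suppose that $h\in\{2,3\}$, that $h<r$, and that the plane $V$ spanned by $x_1,x_2$ lies in the span $U$ of $y_1,\dots,y_h$. Then $(x,y,\nu)$ is solvable.
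\end{Proposition}

\begin{proof}
We treat both values of $h$ together. When $h=3$ we assume the case $h=2$. Assume (\ref{N}), and identify $W$ with its image under $\nu$. For $\xi,\xi'\in U$, write $\xi\succeq\xi'$ if $\xi-\xi'$ has nonnegative coefficients in the current $y_1,\dots,y_h$. This relation is preserved by moves on these elements.

\medskip
\textbf{1) Preparation.} For $i\ge3$ write
$$
x_i=\xi_i+\sum_{j>h}a_{ij}y_j,\qquad\xi_i\in U.
$$
The $a_{ij}$ do not change when elements of $U$ are subtracted from the $y_j$. Choose $C\geq 1$ with $\sum_j|a_{ij}|\le C$ for all $i$, and $\sigma\in V\cap\Lambda_y$ with
$$
0<(2C+1)\sigma<x_i\qquad(i\ge3).
$$
The group $U\cap\Lambda_y$ is dense in $\R$. By Lemma \ref{perron}, applied in $U$, we can therefore reduce each $y_j$ with $j>h$ until $0<y_j<\sigma$. The new $\xi_i$ then satisfy $\xi_i>(C+1)\sigma$. Applying Lemma \ref{perron} in $U$ again, we may assume that
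\begin{equation}\label{room}
\sigma\succeq0,\qquad\xi_i\succeq(C+1)\sigma.
\end{equation}

If $h=2$, then $(y_1,y_2)$ is a positive basis of $V\cap\Lambda_y$.

If $h=3$, apply Lemma \ref{reduce} in $U$ to a surjection $s:U\cap\Lambda_y\to\Z$ which vanishes on $V$. If two of the resulting elements lie in $V$, we are in the case $h=2$. Otherwise $s$ takes the values $(1,-1,0)$, and $(y_1+y_2,y_3)$ is a positive basis of $V\cap\Lambda_y$. Its Euclidean chain can be followed by moves on $(y_1,y_2,y_3)$ which preserve this form. The next triple is
$$
\begin{array}{ll}
(y_1,\ y_2,\ y_3-y_1-y_2)&\text{if }y_1+y_2<y_3,\\
(y_1-y_3,\ y_2,\ y_3)&\text{if }y_3<y_1,\\
(y_1,\ y_3-y_1,\ y_1+y_2-y_3)&\text{if }y_1<y_3<y_1+y_2.
\end{array}
$$

\medskip
\textbf{2) Choice of terms of the chain.} We choose later and later terms $(e_n,f_n)$ of this Euclidean chain, with $e_n<f_n$. Write $\sigma=P_ne_n+Q_nf_n$, so that $P_n,Q_n\to\infty$. We can arrange that $e_n/f_n$ converges to a limit $\theta$, and that
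\begin{enumerate}
\item[(a)] $\theta$ is irrational, or
\item[(b)] $\theta=0$ and $P_ne_n/f_n\to\infty$.
\end{enumerate}
Suppose first that the ratio of the larger element to the smaller is bounded along the chain. Take any convergent subsequence. By Lemma \ref{limit}, a rational limit would produce terms with unbounded ratio. So (a) holds.

Otherwise, take terms whose ratios $\rho_n$ tend to $\infty$. Continue from each of them by subtracting the smaller element $\lfloor\rho_n-\sqrt{\rho_n}\rfloor$ times. Then $\sqrt{\rho_n}\le f_n/e_n<\sqrt{\rho_n}+1$ and $P_n\ge\lfloor\rho_n-\sqrt{\rho_n}\rfloor$. So (b) holds.

Let $y_1^{(n)},\dots,y_h^{(n)}$ be the corresponding basis of $U$. After passing to a subsequence, we may assume the following.
\begin{itemize}
\item The expressions of $e_n,f_n$ in this basis do not depend on $n$.
\item The lattice $V\cap\Lambda_x$, written in the coordinates given by $(e_n,f_n)$, does not depend on $n$.
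\item The ratio $y_j^{(n)}/f_n$ converges to a limit $p_j\ge0$ for $j\le h$.
\end{itemize}

\medskip
\textbf{3) The other elements of $y$.} The numbers $p_1,\dots,p_h$ are not all zero, so their space of rational relations has dimension at most $h-1$. Choose positive numbers $p_{h+1},\dots,p_r$ as follows. If there is already a relation, introduce no new one. If there is none, introduce exactly one. This is possible because $h<r$. The space of rational relations among $p_1,\dots,p_r$ now has dimension between 1 and $h-1$.

For $j>h$ we claim that there are $\tau_{j,n}\in\Z e_n+\Z f_n$ such that, for large $n$,
\begin{equation}\label{box}
0\preceq\tau_{j,n}\preceq\sigma,\qquad\text{and}\qquad(y_j-\tau_{j,n})/f_n\to p_j.
\end{equation}
Put $\lambda=y_j/\sigma\in(0,1)$. The element $\lfloor\lambda P_n\rfloor e_n+\lfloor\lambda Q_n\rfloor f_n$ differs from $y_j$ by at most $2f_n$. It suffices to correct it by an element $\alpha_ne_n+\beta_nf_n$ with $\alpha_n=o(P_n)$ and $\beta_n=o(Q_n)$. In case (a), $\Z\theta+\Z$ is dense, so any fixed accuracy is reached for large $n$ with bounded $\alpha_n,\beta_n$. We let the accuracy improve slowly with $n$. In case (b), take $\beta_n=0$ and $\alpha_n=O(f_n/e_n)$. This proves (\ref{box}).

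Put $y_j^{(n)}=y_j-\tau_{j,n}$ for $j>h$. For large $n$, $y^{(n)}$ is a positive descendant of $y$.

\medskip
\textbf{4) The basis $x$.} We construct positive descendants $x^{(n)}$ of $x$ whose coefficients in $y^{(n)}$ are bounded.

There is a basis $(u_n,v_n)$ of $V\cap\Lambda_x$, with constant coefficients in $(e_n,f_n)$, which is positive for large $n$ and in which $e_n,f_n$ have nonnegative coefficients. In case (a) this follows from Lemma \ref{perron}, applied to the limit weight $(\theta,1)$. In case (b), take $u_n$ to be a positive multiple of $e_n$, and $v_n$ to be a positive multiple of $f_n-qe_n$ for a suitable fixed rational $q\ge0$.

For large $n$, $x_1$ and $x_2$ have nonnegative coefficients in $(e_n,f_n)$, and hence in $(u_n,v_n)$. By (\ref{two}), $(u_n,v_n)$ is a descendant of $(x_1,x_2)$. We take it as the first two elements of $x^{(n)}$. Since $Ne_n$ and $Nf_n$ are nonnegative integral combinations of $u_n,v_n$, they may be subtracted from the other $x_i$.

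For $i\ge3$ we have
$$
x_i=\xi_{i,n}+\sum_{j>h}a_{ij}y_j^{(n)},\qquad\xi_{i,n}=\xi_i+\sum_{j>h}a_{ij}\tau_{j,n}.
$$
By (\ref{room}) and (\ref{box}), $\xi_{i,n}\succeq\sigma$. Therefore
$$
\xi_{i,n}=\zeta_{i,n}+\alpha e_n+\beta f_n,\qquad\alpha\ge P_n,\quad\beta\ge Q_n.
$$
Here $\zeta_{i,n}=0$ if $h=2$. If $h=3$, then $\zeta_{i,n}$ is $|s(\xi_i)|$ times $y_1^{(n)}$ or $y_2^{(n)}$, according to the sign of $s(\xi_i)$.

Fix $\beta_0>C\max_jp_j$. Subtract multiples of $Ne_n$ and $Nf_n$ from $x_i$ until $0\le\alpha<N$ and $\beta_0\le\beta<\beta_0+N$. The result $x_i^{(n)}$ is positive for large $n$, and its coefficients in $y^{(n)}$ are bounded.

\medskip
\textbf{5) Passage to the limit.} The coefficients of $x^{(n)}$ in $y^{(n)}$ are bounded integers, so we may assume that they are constant. Thus there are a fixed pair of bases $(\tilde x,\tilde y)$ and automorphisms $g_n$ of $W$ with $g_n\tilde x=x^{(n)}$ and $g_n\tilde y=y^{(n)}$. The weights $\nu_n=(\nu\circ g_n)/\nu(f_n)$ are generic and admissible for $(\tilde x,\tilde y)$. They converge to the weight $\nu_0$ given by $\nu_0(\tilde y_j)=p_j$. It suffices to show that $(\tilde x,\tilde y,\nu_n)$ is solvable for some $n$.

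If $\dim\ker\nu_0=1$, this is Proposition \ref{wall}. Otherwise $h=3$ and $\dim\ker\nu_0=2$. By Lemma \ref{limit}, for some $n$ both $\tilde x$ and $\tilde y$ have $\nu_n$-positive descendants containing a basis of the plane $\ker\nu_0$. The case $h=2$ applies to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider subspaces $V\subset U$ with $\dim U=\dim V+1$, such that $U$ is spanned by elements of one of the two bases and $V$ is spanned by elements of the other. To begin with, take $U=W$, spanned by $x$, and let $V$ be spanned by $y_2,\dots,y_r$.

Suppose that $\dim U\ge4$. Apply Lemma \ref{reduce} to the elements spanning $U$, with a functional whose kernel is $V$. Afterwards at least $\dim U-2$ of these elements lie in $V$. Let $V'$ be the span of $\dim U-2$ of them. Then $V'\subset V$ is a pair of the same kind, with the roles of the two bases exchanged.

In this way we reach $\dim U=3$ and $\dim V=2$. Since $r\ge4$, Proposition \ref{main} applies.
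\end{proof}

\section{Rational rank three}

For $r=3$ we find proportional bases, without showing that they are descendants. Given lattices $N\Lambda^*\subset\Lambda\subset\Lambda^*$, call a basis of $\Lambda^*$ \emph{adapted} if it is proportional to a basis of $\Lambda$. Adapted bases exist by the Smith normal form. A basis of $\Lambda^*$ which differs from an adapted basis by signs, or is congruent to one modulo $N\Lambda^*$, is adapted.

For a positive basis $b$ and $g=\sum n_ib_i$, put $\|g\|_b=\sum|n_i|b_i$.

\begin{Lemma}\label{norm}
For every $N$ there is a constant $D$ with the following property. Suppose that $N\Lambda^*\subset\Lambda\subset\Lambda^*\subset\R$ have rank 2, that $G\subset\Q\Lambda^*$ is finite, and that $\epsilon>0$. Then there is a positive adapted basis $b$ with $b_1,b_2<\epsilon$ and $\|g\|_b\le D|g|$ for all $g\in G$.
\end{Lemma}

\begin{proof}
Choose $C$ so that every element of $\mathrm{GL}_2(\Z)$ is congruent modulo $N$ to an element of $\mathrm{GL}_2(\Z)$ whose entries have absolute value at most $C$. A Euclidean chain of $\Lambda^*$ has infinitely many terms $(e,f)$ with $e<f<2e$. In a late such term, every $g\in G$ is $m_1e+m_2f$ with $m_1m_2\ge0$. Hence
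$$
|g|\ge(|m_1|+|m_2|)(e+f)/3.
$$
Some matrix with entries bounded by $C$ carries $(e,f)$ to an adapted basis $b$, which we make positive by changing signs. Then $b_i\le C(e+f)$, which is less than $\epsilon$ for a late term. The coefficients of $g$ in $b$ are bounded by $C(|m_1|+|m_2|)$. So we may take $D=6C^2$.
\end{proof}

\begin{Proposition}\label{three}
Suppose that $\Lambda\subset\Lambda^*\subset\R$ are lattices of rank 3, and that $F$ is a finite set of positive elements of $\Lambda^*$. Then there is a positive adapted basis in which all elements of $F$ have nonnegative coefficients.
\end{Proposition}

\begin{proof}
Let $N$ be the exponent of $\Lambda^*/\Lambda$, and let $D$ be as in Lemma \ref{norm}. We may assume that $F$ contains an element $f_0$. Consider the weights $s$ which are positive on $F$ and satisfy
$$
\left|\frac f{s(f)}-\beta\right|<\frac{\beta}{2D\,\#F}\quad\text{for all }f\in F,\qquad\text{where }\beta=\frac{f_0}{s(f_0)}.
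$$
They form an open cone containing the inclusion $\Lambda^*\to\R$. As in the proof of Lemma \ref{open}, this cone contains a primitive $s\in\mathrm{Hom}(\Lambda^*,\Z)$ with $s(\Lambda)=N\Z$.

Put $B^*=\Lambda^*\cap\ker s$ and $B=\Lambda\cap\ker s$. The elements $g_f=f/s(f)-\beta$ lie in $\Q B^*$. By Lemma \ref{norm}, there is a positive basis $b$ of $B^*$, adapted to $B$, with $b_i<\beta/4$ and $\sum_f\|g_f\|_b<\beta/2$. Write $g_f=n_{f,1}b_1+n_{f,2}b_2$, and put $\kappa_i=\sum_f|n_{f,i}|$.

Since $s(\beta)=1$, there is $t\in\Lambda^*$ with $s(t)=1$ and
$$
\beta=t+k_1b_1+k_2b_2,\qquad\kappa_i\le k_i<\kappa_i+1.
$$
Then $t>\beta-\beta/2-b_1-b_2>0$. The basis $(t,b_1,b_2)$ is adapted, because $\Lambda=\Z Nt\oplus B$. Finally,
$$
f=s(f)\bigl(t+(k_1+n_{f,1})b_1+(k_2+n_{f,2})b_2\bigr)
$$
has nonnegative coefficients for each $f\in F$.
\end{proof}

\section{Proofs of the main theorems}

In this section $x_i$ and $y_i$ again denote regular parameters.

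\begin{Lemma}\label{ring}
Let $R$ be an algebraic regular local ring dominated by $\nu$, with regular parameters $(x_1,\dots,x_n)$ such that $b=(\nu(x_1),\dots,\nu(x_r))$ is rationally independent. Let $b'$ be a positive basis of $\Lambda_b$ in which the elements of $b$ have nonnegative coefficients. Let $x_j'$ be the Laurent monomial in $x_1,\dots,x_r$ of value $b_j'$, and let $R'$ be the localization of $R[x_1',\dots,x_r']$ at the center of $\nu$.

Then $R'$ is regular, with regular parameters $(x_1',\dots,x_r',x_{r+1},\dots,x_n)$. If $b'$ is a descendant of $b$, then $R\to R'$ is a sequence of monoidal transforms along $\nu$.
\end{Lemma}

\begin{proof}
Each $x_i$ with $i\le r$ is a nonconstant monomial in the $x_j'$. So the ideal $(x_1',\dots,x_r',x_{r+1},\dots,x_n)$ of $R[x_1',\dots,x_r']$ contains $m_R$. It lies in the center of $\nu$, and its quotient ring is a quotient of $R/m_R$. Hence it is the center, and $R'$ has the same residue field as $R$. By the dimension formula $\dim R'=n$, which proves the first statement.

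A move $b_i\mapsto b_i-b_j$ corresponds to adjoining $x_i/x_j$ and localizing. This is the monoidal transform with center $(x_i,x_j)$.
\end{proof}

\begin{Proposition}\label{final}
Let $k$ be any field. Suppose that $\nu$ is a real valuation of rational rank $r\ne2$, and that $R\subset S$ is strongly monomial. Then there is a diagonal extension $R'\subset S'$ of algebraic regular local rings of $K$ and $K^*$ such that $\nu$ dominates $S'$, $S'$ dominates $S$, and $R'$ dominates $R$. If $r\ne3$, then $R\to R'$ and $S\to S'$ can be taken to be sequences of monoidal transforms along $\nu$.
\end{Proposition}

\begin{proof}
There is nothing to prove if $r=1$. With the notation of (\ref{sm}), put
$$
b=(\nu(x_1),\dots,\nu(x_r)),\qquad c=(\nu(y_1),\dots,\nu(y_r)).
$$
These are positive bases of the same $\Q$-subspace of $\R$, and $\Lambda_b\subset\Lambda_c$.

If $r\ge4$, Theorem \ref{C} gives proportional positive descendants $b',c'$. If $r=3$, Proposition \ref{three} gives proportional positive bases $b',c'$ of $\Lambda_b,\Lambda_c$ in which $b$ and $c$ have nonnegative coefficients. In both cases $b_j'=d_jc_j'$ with positive integers $d_j$.

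Let $R'$ and $S'$ be the rings given by Lemma \ref{ring}. By (\ref{sm}), $x_j'$ is a unit of $S$ times a Laurent monomial in $y_1,\dots,y_r$. This monomial has value $d_jc_j'$, so by rational independence it equals $(y_j')^{d_j}$. Thus $S'$ contains $R[x_1',\dots,x_r']$. Since $\nu$ dominates $S'$, it follows that $S'$ dominates $R'$. As $x_i=y_i$ for $i>r$, the extension is diagonal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Apply Theorem \ref{mono} and then Proposition \ref{final}.
\end{proof}

Recall that $\nu$ is an Abhyankar valuation if its rational rank and the transcendence degree of its residue field over $k$ add up to the transcendence degree of $K^*$ over $k$.

\begin{Corollary}\label{charp}
Suppose that $k$ is a perfect field of any characteristic, and that $\nu$ is a nontrivial real Abhyankar valuation of rational rank $r\ne2$. Then there is a diagonal extension of algebraic regular local rings of $K$ and $K^*$ which is dominated by $\nu$.
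\end{Corollary}

\begin{proof}
We use Theorem 1.1 of Knaf and Kuhlmann \cite{KK}. For such a valuation, and any finite set of nonzero elements of its valuation ring, there is an algebraic regular local ring of dimension $r$, dominated by the valuation, in which these elements are units times monomials in one system of regular parameters.

Apply this to $K$ and to $r$ elements with positive, rationally independent values. We get a ring $R$ whose parameters $x_1,\dots,x_r$ have rationally independent values. Apply it again to $K^*$, to the $x_i$, and to the generators of a $k$-algebra of which $R$ is a localization. We get a strongly monomial extension $R\subset S$ with $n=r$. Now use Proposition \ref{final}.
\end{proof}

\end{document}
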